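\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[a4paper,hmargin=2cm,tmargin=3cm,bmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\def\d{{\rm d}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{On the rigidity of Chen-Teo geometries with cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Araneda has shown that a Hermitian-Einstein metric of Chen-Teo form, with non-zero cosmological constant, either has an anti-self-dual Weyl tensor or belongs to the Pleba\'nski-Demia\'nski family. We give a short, self-contained proof. It does not use the Toda formulation: instead, we apply one curvature formula to both the Einstein metric and its conformal K\"ahler metric, and compare the results. The argument needs no genericity assumption on the parameters.
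\end{abstract}

\maketitle

\section{Introduction}

Throughout, an Einstein metric is a four-dimensional Riemannian metric with $R_{ab}=\lambda g_{ab}$, and $\lambda$ is called the cosmological constant. The Chen-Teo instanton \cite{CT1} is an asymptotically flat solution with $\lambda=0$ which is not a Kerr metric. It lies in a five-parameter Ricci-flat family \cite{CT2}, whose members are toric and conformally K\"ahler. For strictly conformally K\"ahler metrics the Einstein equations reduce to the $SU(\infty)$ Toda equation, which acquires extra terms when $\lambda\neq0$ \cite{Tod,A23}.

Araneda \cite{A26} used this reduction to look for a version of the Chen-Teo family with $\lambda\neq0$. The metrics in question are
\begin{equation}\label{ansatz}
g=\frac{(F\d\tau+G\d\phi)^2}{(x-y)FH}+\frac{kH}{(x-y)^3}\left(\frac{\d x^2}{\X}-\frac{\d y^2}{\Y}-\frac{\X\Y}{kF}\d\phi^2\right),
\end{equation}
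with $k$ a constant and with unknown smooth functions $\X(x)$, $\Y(y)$, $F(x,y)$, $G(x,y)$, $H(x,y)$ on a connected domain. The ansatz, as set up in \cite[\S2.1 and \S3.1]{A26}, also prescribes the conformal K\"ahler structure of the Ricci-flat solution:
\begin{itemize}
\item[(K)] For some constant $\nu\neq-1$, the metric
\[
g_K=Z^{-2}g,\qquad Z=\frac{\nu x+y}{x-y},
\]
is K\"ahler, its complex structure $J$ is preserved by $\partial_\tau$ and $\partial_\phi$, and $\partial_\tau$ is a constant multiple of $J\operatorname{grad}_gZ$.
\end{itemize}
We use the orientation defined by $J$. The purpose of this paper is to give a simpler proof of the main result of \cite{A26}, which is Theorem 1 there:

\begin{theorem}\label{thm:main}
Let \eqref{ansatz} be an Einstein metric satisfying {\rm(K)}, with $\lambda\neq0$ and with a Weyl tensor that is not anti-self-dual. Then $\nu=1$, and $g$ is locally the Pleba\'nski-Demia\'nski metric with cosmological constant $\lambda$. Explicitly, after a linear change of $(\tau,\phi)$,
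\begin{equation}\label{PD}
\begin{gathered}
g=\frac{1}{(x-y)^2}\left[D\left(\frac{\d x^2}{\X}-\frac{\d y^2}{\Y}\right)+\frac{\X\theta_1^2-\Y\theta_2^2}{D}\right],\qquad D=(x+y)(\alpha+\beta xy),\\
\theta_1=y\,\d\tau+(\alpha+\beta y^2)\d\phi,\qquad \theta_2=-x\,\d\tau+(\alpha+\beta x^2)\d\phi,
\end{gathered}
\end{equation}
where, for real constants $a_0,a_2,a_4$, $\mu\neq0$ and $(\alpha,\beta)\neq(0,0)$,
\begin{equation}\label{PDpoly}
\begin{gathered}
\X(z)=P(z)-\tfrac{\lambda}{3}z(\alpha+\beta z^2),\qquad \Y(z)=P(z)+\tfrac{\lambda}{3}z(\alpha+\beta z^2),\\
P(z)=a_0+a_2z^2+a_4z^4-\tfrac{\mu}{3}z(\alpha-\beta z^2).
\end{gathered}
\end{equation}
\end{theorem}

Equations \eqref{PD}-\eqref{PDpoly} describe the Riemannian Pleba\'nski-Demia\'nski family \cite{PD}. After $y\to-y$, they give the Einstein metrics of Apostolov-Calderbank-Gauduchon \cite[Theorem 5]{ACG} associated with the quadratics $2z$ and $\alpha-\beta z^2$. As in \cite{A26}, the name covers all values of $\alpha$ and $\beta$. The change to the customary coordinates is given in \S\ref{sec:PD}.

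The proof in \cite{A26} starts from the modified Toda equation, and rewrites it in orthogonal coordinates by means of auxiliary potentials. It then shows that $\X$ and $\Y$ have degree at most five, solves nineteen equations for their coefficients, and integrates a first-order system to find $G$. This is done for generic values of the constants, and the other values are left to a footnote.

Our proof has three steps and no exceptional cases. First, the trace of the Ricci tensor along the torus orbits, computed for $g$ and for $g_K$, gives two expressions for the single function $H$. Second, these can agree only if $\X,\Y$ are quartics and $\nu=1$; the decisive identity says that $\nu^2x^2-y^2$ is proportional to $x^2-y^2$. Third, a uniqueness argument gives the rest of the metric, with no integration.

Several ingredients come from earlier work. The relation between $Z$ and the scalar curvature of $g_K$ is due to Derdzi\'nski \cite{De}; we include its short proof. Parallel formulae for the scalar curvatures of $g$ and $g_K$, in Toda variables, are in \cite[\S2.1]{A23}. The operator \eqref{T} below is the transvectant that gives the scalar curvature of ambitoric metrics in \cite{ACG}, although our metrics are not assumed to be ambitoric. The idea of differentiating to force $\X,\Y$ to be polynomials is taken from \cite{A26}, and the final M\"obius substitution is adapted from \cite{CT2,A26}. No result of \cite{A23,A26} is used in the proof.

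\subsection*{Overview}
In \S\ref{sec:HE} we write the ansatz in a frame adapted to $J$ and derive the two scalar equations. In \S\ref{sec:solutions} we solve them, which proves Theorem \ref{thm:main}. In \S\ref{sec:final} we comment on the special parameter values and on the anti-self-dual case.

\section{Hermitian-Einstein metrics of Chen-Teo form}\label{sec:HE}

We work over a small rectangle in the $(x,y)$-plane, and write
\[
p=\nu x+y,\qquad q=x-y,\qquad D=kH/q .
\]
These three functions are nowhere zero, and $Z=p/q$. The linear forms $p$ and $q$ are independent because $\nu\neq-1$. Since $g$ is Riemannian, $\X\Y<0$.

\subsection{Local description}\label{sec:local}

We claim that, after rescaling $\tau$ and $\phi$, there are functions $A(x,y)$, $B(x,y)$ such that
\begin{equation}\label{frame}
\begin{gathered}
g=\frac{1}{q^2}\left[D\left(\frac{\d x^2}{\X}-\frac{\d y^2}{\Y}\right)+\frac{\X\theta_1^2-\Y\theta_2^2}{D}\right],\qquad D=xA+yB,\\
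\theta_1=y\,\d\tau+A\,\d\phi,\qquad\theta_2=-x\,\d\tau+B\,\d\phi,
\end{gathered}
\end{equation}
and
\begin{equation}\label{kahler}
\partial_y(A/p^2)=\partial_x(B/p^2),\qquad \X A_x=\Y B_y.
\end{equation}

Let $\kappa=g(J\cdot,\cdot)$. By (K), the 1-form $\partial_\tau\lrcorner\,\kappa$ is a constant multiple of
\[
\d Z=-(1+\nu)\,q^{-2}(y\,\d x-x\,\d y).
\]
In particular $\kappa(\partial_\tau,\partial_\phi)=0$, so $J$ exchanges the orbit plane $\langle\partial_\tau,\partial_\phi\rangle$ with its orthogonal complement $\langle\partial_x,\partial_y\rangle$. Multiplying $\tau$ by a suitable constant and $\phi$ by its inverse, we therefore have
\[
\kappa=q^{-2}(\theta_1\wedge\d x+\theta_2\wedge\d y)
\]
with $\theta_1,\theta_2$ of the stated form. The $(x,y)$-part of \eqref{frame} is that of \eqref{ansatz}, and it determines the orbit part because $J$ is an isometry. The Gram determinant of $\partial_\tau,\partial_\phi$ is then $-\X\Y(xA+yB)^2/(q^4D^2)$. By \eqref{ansatz} it equals $-\X\Y/q^4$, a value which our rescaling preserves. Hence $D=xA+yB$, after changing the sign of $\phi$ if necessary. This proves \eqref{frame}.

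The first equation in \eqref{kahler} is the $\d\phi\wedge\d x\wedge\d y$ component of $\d(Z^{-2}\kappa)=0$. For the second, note that $J$ is integrable and invariant, so the fields $\partial_\tau,\partial_\phi,J\partial_\tau,J\partial_\phi$ commute. Their dual coframe is thus closed, and it contains $-\d\tau\circ J$. From the expressions for $g$ and $\kappa$ we read off $\theta_1\circ J=-D\,\d x/\X$ and $\theta_2\circ J=D\,\d y/\Y$. Since $D\,\d\tau=B\theta_1-A\theta_2$, we get
\[
-\d\tau\circ J=\frac{B}{\X}\,\d x+\frac{A}{\Y}\,\d y,
\]
and this form is closed exactly when $\X A_x=\Y B_y$.

\subsection{Two scalar equations}\label{sec:scalar}

For a real constant $t$, put $\ell=tx+y$ and
\begin{equation}\label{T}
T_t:=\ell^2(\X''-\Y'')-6\ell\,(t\X'-\Y')+12(t^2\X-\Y).
\end{equation}
We will show that, if $g$ is Einstein, then
\begin{equation}\label{two}
T_{-1}=-4\lambda D,\qquad p\,T_\nu=-4\mu\,qD,
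\end{equation}
where $\mu$ is a constant that vanishes if and only if the Weyl tensor is anti-self-dual.

The metric $(q/\ell)^2g$ is $g$ for $t=-1$, and $g_K$ for $t=\nu$. It has the block form $h+\G_{ij}\d\phi^i\d\phi^j$, where $(\phi^i)=(\tau,\phi)$ and
\[
h=\frac{D}{\ell^2}\left(\frac{\d x^2}{\X}-\frac{\d y^2}{\Y}\right),\qquad \rho:=\sqrt{\det\G}=\frac{\sigma}{\ell^2},\qquad\sigma:=\sqrt{-\X\Y}.
\]
For any metric of this block form, the identity $R^a{}_bK^b=\nabla_b\nabla^aK^b$ for the Killing fields $K=\partial/\partial\phi^j$ gives the standard formula
\[
R^i{}_j=-\frac{1}{2\rho}\operatorname{div}_h\!\left(\rho\,\G^{im}\,\d\G_{mj}\right).
\]
Its trace is $\G^{ij}R_{ij}=-\Delta_h\rho/\rho$. In our case
\begin{align*}
\Delta_h\rho&=\frac{\ell^2\sigma}{D}\left[\partial_x\!\left(\frac{\X\rho_x}{\sigma}\right)-\partial_y\!\left(\frac{\Y\rho_y}{\sigma}\right)\right]\\
&=\frac{\ell^2\sigma}{D}\left[\partial_x\!\left(\frac{\X'}{2\ell^2}-\frac{2t\X}{\ell^3}\right)-\partial_y\!\left(\frac{\Y'}{2\ell^2}-\frac{2\Y}{\ell^3}\right)\right]=\frac{\rho\,T_t}{2D},
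\end{align*}
and so
\begin{equation}\label{trace}
T_t=-2D\,\G^{ij}R_{ij}.
\end{equation}
For $g$ we have $\G^{ij}R_{ij}=2\lambda$, which gives the first equation in \eqref{two}. For $g_K$, the Ricci tensor is $J$-invariant, and $J$ exchanges the orbit plane with its complement. Hence $\G^{ij}R_{ij}=s/2$, where $s$ is the scalar curvature of $g_K$, and $T_\nu=-sD$.

It remains to see that $s=4\mu/Z$ for a constant $\mu$, which is Derdzi\'nski's relation \cite{De}. In this paragraph all operators and curvatures are those of $g_K$. Put $\varphi=1/Z$. Since $\varphi^{-2}g_K$ is Einstein, the conformal transformation law for the Ricci tensor gives
\begin{equation}\label{conformal}
\varphi R_{ab}+2\nabla_a\nabla_b\varphi=\tfrac14(\varphi s+2\Delta\varphi)(g_K)_{ab}.
\end{equation}
Let $r_b=R_{bc}\nabla^c\varphi$. By (K), $J\nabla\varphi$ is a Killing field. As $J$ is parallel and commutes with the Ricci tensor, it follows that $\nabla^a\nabla_a\nabla_b\varphi=-r_b$, and the Ricci identity then gives $\d\Delta\varphi=-2r$. The divergence of \eqref{conformal} is therefore
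\[
r+\tfrac12\varphi\,\d s-2r=\tfrac14(\varphi\,\d s+s\,\d\varphi)-r .
\]
Thus $\varphi\,\d s=s\,\d\varphi$, and $s/\varphi$ is a constant $4\mu$. Finally, the self-dual Weyl tensor of a K\"ahler surface has eigenvalues $\frac{s}{6},-\frac{s}{12},-\frac{s}{12}$ \cite{De}, so it vanishes if and only if $\mu=0$. This establishes \eqref{two}.

\section{The scalar equations and their solutions}\label{sec:solutions}

We now assume the hypotheses of Theorem \ref{thm:main}, so that $\lambda\mu\neq0$. Eliminating $D$ from \eqref{two} gives
\begin{equation}\label{master}
\lambda\,p\,T_\nu=\mu\,q\,T_{-1}.
\end{equation}

\subsection{The functions $\X$ and $\Y$ are quartics}\label{sec:quartic}

The Leibniz rule applied to \eqref{T} gives
\begin{equation}\label{third}
\partial_x^3T_t=\ell^2\X^{(5)},\qquad\partial_y^3T_t=-\ell^2\Y^{(5)}.
\end{equation}
Hence $\partial_x^4(\ell T_t)=\ell^3\X^{(6)}+2(\ell^3)_x\X^{(5)}$, and similarly in $y$. Applying $\partial_x^4$ and $\partial_y^4$ to \eqref{master}, we obtain
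\begin{equation}\label{fifth}
f\X^{(6)}+2f_x\X^{(5)}=0,\qquad f\Y^{(6)}+2f_y\Y^{(5)}=0,\qquad f:=\lambda p^3-\mu q^3.
\end{equation}

Let $\epsilon$ be a non-real cube root of $\mu/\lambda$. The complex line $p=\epsilon q$ has equation $(\nu-\epsilon)x+(1+\epsilon)y=0$, so it is not a coordinate axis. At its points other than the origin we have $q\neq0$ and
\[
f=0,\qquad f_x=3\lambda\epsilon^2q^2(\nu-\epsilon)\neq0,\qquad f_y=3\lambda\epsilon^2q^2(1+\epsilon)\neq0 .
\]
Fix $x\neq0$. The first equation in \eqref{fifth} is polynomial in $y$ and holds on an interval, so it holds for all complex $y$. Choosing $y$ so that $(x,y)$ is on the line, we get $\X^{(5)}(x)=0$. The same argument applies to $\Y$. Therefore
\[
\X=\sum_{n=0}^4a_nx^n,\qquad\Y=\sum_{n=0}^4b_ny^n .
\]

\subsection{The constraint $\nu=1$}\label{sec:constraint}

Evaluating \eqref{T} on each monomial, we find
\begin{equation}\label{table}
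\begin{aligned}
T_t={}&12(t^2a_0-b_0)+12(a_4-t^2b_4)x^2y^2+2(a_2-b_2)(t^2x^2-4txy+y^2)\\
&+6(tx-y)\left[(ta_1+b_1)-(a_3+tb_3)xy\right].
\end{aligned}
\end{equation}
Equation \eqref{master} holds separately in each degree, and we first show that the top line of \eqref{table} vanishes for both $t=\nu$ and $t=-1$.

For the terms of degree $0$, and again for those of degree $4$, \eqref{master} equates a constant multiple of $p$ to a constant multiple of $q$. So these terms vanish, and in particular $a_0=b_0$ and $a_4=b_4$. The terms of degree $2$ give
\[
(a_2-b_2)\left[\lambda p\,(\nu^2x^2-4\nu xy+y^2)-\mu q\,(x^2+4xy+y^2)\right]=0 .
\]
In the bracket, the coefficients of $y^3$ and $xy^2$ are $\lambda+\mu$ and $3(\mu-\lambda\nu)$. They cannot both vanish, since $\nu\neq-1$. Thus $a_2=b_2$.

Only the second line of \eqref{table} is left, and the first equation in \eqref{two} becomes
\begin{equation}\label{D}
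D=(x+y)(\alpha+\beta xy),\qquad a_1-b_1=-\tfrac23\lambda\alpha,\qquad a_3-b_3=-\tfrac23\lambda\beta,
\end{equation}
where the last two relations define $\alpha$ and $\beta$. These are not both zero, because $D\neq0$. The second equation in \eqref{two} becomes
\[
6(\nu^2x^2-y^2)\left[(\nu a_1+b_1)-(a_3+\nu b_3)xy\right]=-4\mu\,(x^2-y^2)(\alpha+\beta xy).
\]
Comparing the terms of degree $2$ if $\alpha\neq0$, or of degree $4$ if $\beta\neq0$, we see that $\nu^2x^2-y^2$ is proportional to $x^2-y^2$. Since $\nu\neq-1$, we conclude that
\[
\nu=1,\qquad a_1+b_1=-\tfrac23\mu\alpha,\qquad a_3+b_3=\tfrac23\mu\beta .
\]
Together with \eqref{D}, this gives the polynomials \eqref{PDpoly}.

\subsection{The Pleba\'nski-Demia\'nski metric}\label{sec:PD}

The only unknowns left in \eqref{frame} are $A$ and $B$. They satisfy $xA+yB=D$ and \eqref{kahler}, now with $p=x+y$. One solution is
\[
A_0=\alpha+\beta y^2,\qquad B_0=\alpha+\beta x^2 .
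\]
Indeed, $xA_0+yB_0=D$, both sides of the first equation in \eqref{kahler} equal $2(\beta xy-\alpha)/p^3$, and both sides of the second are zero. Since $(x,y)\neq(0,0)$, any other solution has the form $A=A_0+yw$, $B=B_0-xw$ for a function $w$. Then \eqref{kahler} reads
\[
xw_x+yw_y=0,\qquad y\X w_x+x\Y w_y=0 .
\]
The determinant $x^2\Y-y^2\X$ is non-zero because $\X\Y<0$. So $w$ is constant, and replacing $\tau$ by $\tau+w\phi$ as a coordinate turns \eqref{frame} into \eqref{PD}. This completes the proof of Theorem \ref{thm:main}.

To pass to the customary coordinates, suppose that $\alpha\beta>0$, and let $c^2=\alpha/\beta$. As $x+y\neq0$, we can choose the sign of $c$ so that $x,y\neq-c$ near a given point. Put
\[
x=c\,\frac{1+u}{1-u},\quad y=c\,\frac{1+v}{1-v},\quad\phi_\pm=\frac{\tau}{2}\pm\frac{\alpha\phi}{c},\quad U=\frac{(1-u)^4\X}{4\alpha c},\quad V=\frac{(1-v)^4\Y}{4\alpha c}.
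\]
Then
\begin{gather*}
x-y=\frac{2c(u-v)}{(1-u)(1-v)},\qquad D=\frac{4\alpha c\,(1-u^2v^2)}{(1-u)^2(1-v)^2},\\
\theta_1=\frac{2c\,(\d\phi_+-v^2\d\phi_-)}{(1-v)^2},\qquad\theta_2=-\frac{2c\,(\d\phi_--u^2\d\phi_+)}{(1-u)^2},
\end{gather*}
and \eqref{PD} becomes
\[
g=\frac{1}{(u-v)^2}\left[(1-u^2v^2)\left(\frac{\d u^2}{U}-\frac{\d v^2}{V}\right)+\frac{U(\d\phi_+-v^2\d\phi_-)^2-V(\d\phi_--u^2\d\phi_+)^2}{1-u^2v^2}\right].
\]
Here $U=Q(u)-\frac{\lambda}{6}(1-u^4)$ and $V=Q(v)+\frac{\lambda}{6}(1-v^4)$, where $Q$ is a quartic whose constant and leading coefficients are equal, because $P(c)=P(-c)$. This is the usual Euclidean form of the solution of \cite{PD}.

If $\alpha\beta<0$, the same formulae hold with $c$ imaginary, so \eqref{PD} is another real slice of that solution. The case $\alpha\beta=0$ is the limit between the two. The three cases are, respectively, the hyperbolic, elliptic and parabolic types of \cite{ACG}.

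\section{Final remarks}\label{sec:final}

In the notation of \cite{A26} we have $\mu=-3\gamma$, and \eqref{master} is the equation $S=0$ which is obtained there from the modified Toda equation. The values $\lambda=\pm3\gamma$, excluded in \cite[\S3.3]{A26}, are $\mu=\mp\lambda$. By \eqref{PDpoly}, they are just the members of the family with $a_1=b_3=0$ and with $b_1=a_3=0$, respectively.

The equations \eqref{two} also show where the anti-self-dual solutions come from. If $\mu=0$ and $\lambda\neq0$, then $T_\nu=0$. By \eqref{third}, $\X$ and $\Y$ are again quartics, and \eqref{table} gives
\[
b_0=\nu^2a_0,\qquad b_1=-\nu a_1,\qquad b_2=a_2,\qquad a_3=-\nu b_3,\qquad a_4=\nu^2b_4,
\]
with no restriction on $\nu$. Together with $H=-qT_{-1}/(4k\lambda)$, these relations give the functions $\X,\Y,H$ of \cite[\S3.4]{A26}. The properties of that family, and the instantons it contains, are the subject of Theorems 2 and 3 of \cite{A26}, which we have not revisited.

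\end{document}
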